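\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
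\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}

\title[ACM Schur bundles on moduli spaces of bundles]{ACM Schur bundles and wildness of \\ moduli spaces of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a tensor product of Schur functors of the Poincar\'e bundle to be arithmetically Cohen--Macaulay (ACM) on the moduli space of stable bundles with fixed determinant on a curve. In rank two the classification is complete for every curve. In higher rank it holds when the total weight satisfies a bound linear in the genus. We also show that every such moduli space carries projective families of simple ACM bundles of arbitrarily large dimension. This addresses a question of Lee and Moon.
\end{abstract}

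\maketitle

\section{Introduction}

Fix a smooth projective curve $X$ of genus $g \ge 2$, coprime integers $r \ge 2$ and $d$, and a line bundle $L$ of degree $d$. Stable bundles of rank $r$ and determinant $L$ form a Fano manifold $\rM = \rM_X(r,L)$ of dimension $n = (r^2-1)(g-1)$. Its Picard group has an ample generator $\Theta$, and $\omega_{\rM} = \Theta^{-2}$ \cite{Ram73, DN89}. Let $E$ be a Poincar\'e bundle on $X \times \rM$, and let $E_p$ be its restriction to $\{p\} \times \rM$.

\subsection{ACM bundles on the moduli space}

A vector bundle $V$ on $\rM$ is \emph{ACM} if $\rH^i(\rM, V \otimes \Theta^j) = 0$ for $0 < i < n$ and all $j \in \ZZ$. Lee and Moon showed in \cite{LM23a} that $E_p$ is ACM. Their work on symmetric products \cite{LM23b} depends on the cohomology of the bundles
\[
	V = \bigotimes_{i=1}^{k} S_{\lambda^i}E_{p_i},
\]
where the $p_i$ are distinct points and the $\lambda^i$ are partitions with at most $r$ parts. In \cite[Question 1.5]{LM23b} they ask which of these bundles are ACM, and whether $\rM$ has wild representation type.

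Put $\lambda = \sum_i \lambda^i$. For a partition $\mu$ and $0 < a < r$, put
\[
	w(\mu) = \mu_1 - \mu_r, \qquad h_a(\mu) = \sum_{s \le a < t}(\mu_s - \mu_t).
\]
For $\ell \ge 0$, call $\mu$ \emph{$\ell$-singular} if $\ell + r$ divides $\mu_s - \mu_t + t - s$ for some $1 \le s < t \le r$.

\begin{theoremletter}\label{thm:criterion}
Assume that
\begin{equation}\label{eqn:window}
	h_a(\lambda) < ra(r-a)(g-1) \quad \text{for all } 0 < a < r.
\end{equation}
This holds in particular if $\sum_i w(\lambda^i) < r(g-1)$. Then $V$ is ACM if and only if, for every integer $\ell$ with
\[
	0 \le \ell < \max_i w(\lambda^i) \quad \text{and} \quad \ell d \equiv \pm|\lambda| \pmod r,
\]
at least one $\lambda^i$ is $\ell$-singular.
\end{theoremletter}

For any given partitions, this decides the question in all but finitely many genera. Some bound is necessary. For a fixed $\rM$, only finitely many collections of nontrivial $\mathrm{SL}_r$-weights give ACM bundles (Proposition \ref{prop:finite}). For $g \ge 3$, the number $r(g-1)$ cannot be increased by $2r$ (Proposition \ref{prop:sharp} and Theorem \ref{thm:ranktwo}).

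In rank two we remove the hypothesis. The answer then depends on the position of the points.

\begin{theoremletter}\label{thm:ranktwo}
Let $r = 2$, $V = \bigotimes_i \Sym^{m_i}E_{p_i}$ and $D = \sum_i m_i p_i$. Then $V$ is ACM if and only if the following conditions hold:
\begin{enumerate}
\item $\deg D \le 2g-2$;
\item $D$ is not a canonical divisor;
\item every integer $\kappa \equiv \deg D \pmod 2$ with $2 \le \kappa \le \max_i m_i$ divides some $m_i + 1$.
\end{enumerate}
\end{theoremletter}

\subsection{Representation type}

The functor $\Phi : \rD^b(X) \to \rD^b(\rM)$ with kernel $E$ is fully faithful \cite{LM23a}. We show that it carries every sufficiently positive bundle to an ACM bundle. Write $\mu_{\min}$ for the smallest Harder--Narasimhan slope.

\begin{theoremletter}\label{thm:wild}
There is a constant $\mu_0$ such that $\Phi(F)$ is an ACM vector bundle for every vector bundle $F$ on $X$ with $\mu_{\min}(F) > \mu_0$. For each $s \ge 1$ there is therefore a family of pairwise nonisomorphic simple ACM bundles on $\rM$ over a smooth projective variety of dimension $s^2(g-1)+1$. In particular, $\rM$ is of wild representation type.
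\end{theoremletter}

Here wildness has the meaning used in \cite{CH11, LM23b}. Faenzi and Pons-Llopis \cite{FP21} proved a general wildness theorem for ACM embeddings in projective space. Theorem \ref{thm:wild} concerns $\Theta$ itself and does not require it to define such an embedding.

\subsection{Idea of proof}

As in \cite{LM23b}, we compare cohomology on $\rM$ with cohomology on the stack of all bundles, which Teleman computed in \cite{Tel98}. The comparison is the quantization method of \cite{Tel00, TW09, HL15}. Xu--Yau \cite{XY21} and Xu \cite{Xu25} combine these two tools to construct semiorthogonal collections. In particular, \cite{Xu25} contains the extension of Teleman's theorem to nonzero degree and negative level, for which we give short proofs in the range we need. Related vanishing theorems in rank two appear in \cite{TT21}. Condition \eqref{eqn:window} is analogous to Van den Bergh's sufficient condition for a module of covariants to be Cohen--Macaulay \cite{VdB91}.

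A classification also requires nonvanishing. We first show that the group which survives in Teleman's theorem is never zero, by constructing a parabolic theta function. When \eqref{eqn:window} fails, we look for a twist at which a single unstable stratum contributes, and compute that contribution on the Jacobian.

\subsection{Some questions}

For $r \ge 3$, this paper does not classify the ACM bundles that violate \eqref{eqn:window}. It also does not settle the two larger problems raised in \cite{LM23b}, namely the full semiorthogonal decomposition of $\rD^b(\rM)$ and the Fano visitor problem for abelian varieties.

\begin{question}
Let $r \ge 3$, and suppose that the divisors $\sum_i (\lambda^i_a - \lambda^i_{a+1})p_i$ are canonical for all $0 < a < r$. Does $V$ always fail to be ACM?
\end{question}

\subsection{Structure of the paper}

Section \ref{sec:stack} fixes notation for the moduli stack. Section \ref{sec:BWB} determines in which degrees its cohomology is nonzero, and Section \ref{sec:quantization} treats the unstable strata. Theorems \ref{thm:criterion}, \ref{thm:ranktwo} and \ref{thm:wild} are proved in Sections \ref{sec:criterion}, \ref{sec:ranktwo} and \ref{sec:wild}.

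\subsection*{Convention}

The ground field is $\CC$, and $K$ is a canonical divisor of $X$.

\section{Moduli stack of vector bundles}\label{sec:stack}

\subsection{The determinant line bundle}

For a line bundle $L$ of any degree $d$, let $\cM_L$ be the stack of rank $r$ bundles equipped with an isomorphism of the determinant with $L$. Let $\cE$ be the universal bundle, and put
\[
	\cD = \det \RG(X, \cE)^{-1}, \qquad \cV = \bigotimes_i S_{\lambda^i}\cE_{p_i}.
\]
Each $\det \cE_x$ is trivial. Hence $S_\mu \cE_x$ depends only on $\mu$ modulo $(1, \dots, 1)$, and
\begin{equation}\label{eqn:twist}
	\det \RG(X, \cE \otimes F)^{-1} \cong \cD^{\rk F}
\end{equation}
for every vector bundle $F$ on $X$. In particular, tensoring with a line bundle $A$ gives an isomorphism $\cM_L \cong \cM_{L \otimes A^r}$ that preserves $\cD$ and $\cV$.

The group of $r$-th roots of unity acts with weight $-d$ on $\cD$ and with weight $|\lambda|$ on $\cV$. Call $\ell \in \ZZ$ \emph{admissible} for $\cV$ if $\ell d \equiv |\lambda| \pmod r$.

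Suppose that $(r,d) = 1$. The stable locus is then a gerbe over $\rM$ banded by that group, and $\Theta$ pulls back to $\cD^r$ by \cite{DN89} and \eqref{eqn:twist}. Thus $\cD$ generates the Picard group of the stable locus. For admissible $\ell$, the bundle $\cV \otimes \cD^\ell$ descends to a bundle $V_\ell$ on $\rM$. The bundles $V_\ell$ are exactly the twists $V \otimes \Theta^j$.

The dual $\cV^*$ has the same form as $\cV$. Dualizing preserves $w$ and $\ell$-singularity, exchanges $h_a$ with $h_{r-a}$, and negates $|\lambda|$ modulo $r$. Serre duality reads
\begin{equation}\label{eqn:Serre}
	\rH^i(\rM, V_\ell)^* \cong \rH^{n-i}(\rM, (V^*)_{-2r-\ell}).
\end{equation}

\subsection{Hecke correspondences}

Choose $x \in X$ different from all $p_i$, and let $0 < e < r$. Let $\pi : \mathcal{H} \to \cM_{L(ex)}$ be the Grassmann bundle of rank $e$ quotients $\cE_x \to Q$. Taking the kernel of $\cE \to Q$ defines a second Grassmann bundle $\pi' : \mathcal{H} \to \cM_L$. We have $\pi'^*\cV = \pi^*\cV$ and $\pi'^*\cD = \pi^*\cD \otimes \det Q$. The projection formula gives
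\begin{equation}\label{eqn:Hecke}
	\RG(\cM_L, \cV \otimes \cD^\ell) \cong \RG\big(\cM_{L(ex)}, \cV \otimes \cD^\ell \otimes R\pi_*(\det Q)^\ell\big).
\end{equation}

\section{Cohomology on the moduli stack}\label{sec:BWB}

In this section $d$ is arbitrary.

\subsection{Negative levels}

\begin{lemma}\label{lem:negative}
If $-r \le \ell < 0$, then $\rH^*(\cM_L, \cV \otimes \cD^\ell) = 0$.
\end{lemma}

\begin{proof}
Use \eqref{eqn:Hecke} with $e = 1$. If $-r < \ell < 0$, then $R\pi_*Q^\ell = 0$. If $\ell = -r$, then $R\pi_*Q^{-r} = (\det \cE_x)^{-1}[1-r] \cong \cO[1-r]$. Repeating $N$ times gives
\[
	\rH^i(\cM_L, \cV \otimes \cD^{-r}) \cong \rH^{i - N(r-1)}(\cM_{L(Nx)}, \cV \otimes \cD^{-r}),
\]
and the right side is zero for large $N$.
\end{proof}

\subsection{Nonvanishing of theta functions}

The next proof is a parabolic version of Hirschowitz's theorem on tensor products of general bundles (see \cite{RT99}). The dimension count follows Schofield \cite{Sch92}.

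\begin{proposition}\label{prop:nonvanishing}
Let $\ell \ge 0$ be admissible, and suppose that $w(\lambda^i) \le \ell$ for all $i$. Then $\rH^0(\cM_L, \cV \otimes \cD^\ell) \ne 0$.
\end{proposition}

\begin{proof}
We may assume that $\ell > 0$ and $\lambda^i_r = 0$. We use parabolic bundles with rational weights in $[0,1)$ at the points $p_i$. These are the vector bundles on a root stack over $X$, whose category of coherent sheaves has homological dimension one. For nonzero parabolic bundles $A$ and $B$, the Euler form satisfies
\[
	\bar\chi(A,B) := \frac{\chi(A,B)}{\rk A \cdot \rk B} = 1 - g + \mu(B) - \mu(A) - \sum_i P_i(A,B).
\]
Here $\mu$ is the slope of the underlying bundle. The number $P_i(A,B)$ is the proportion of pairs $(\alpha, \beta)$ of weights of $A$ and $B$ at $p_i$, counted with multiplicity, for which $\alpha > \beta$. Since $\alpha > \gamma$ implies $\alpha > \beta$ or $\beta > \gamma$, we have $P_i(A,C) \le P_i(A,B) + P_i(B,C)$. Therefore
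\begin{equation}\label{eqn:triangle}
	\bar\chi(A,C) \ge \bar\chi(A,B) + \bar\chi(B,C) + g - 1.
\end{equation}

Consider parabolic bundles $G$ of rank $r$ and degree $d$, and $F$ of rank $\ell$, both with full flags. At $p_i$, give $G$ weights $\beta_1 < \dots < \beta_r$, and choose the weights of $F$ so that exactly $\lambda^i_s$ of them exceed $\beta_s$. Then
\[
	\chi(F,G) = r\ell(1-g) + \ell d - r\deg F - |\lambda|.
\]
As $\ell$ is admissible, we can choose $\deg F$ so that $\chi(F,G) = 0$.

We claim that $\Hom(F,G) = 0$ for general $F$ and $G$. Suppose instead that its dimension is $h > 0$. Let $A$, $I$ and $C$ be the kernel, image and cokernel of a general homomorphism. The stack of sheaves of a given numerical class $v$ has dimension $-\chi(v,v)$. The stack of extensions of a fixed sheaf $B''$ by a fixed sheaf $B'$ has dimension $-\chi(B'',B')$. A homomorphism is determined by the two sequences $0 \to A \to F \to I \to 0$ and $0 \to I \to G \to C \to 0$. Hence
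\begin{multline*}
	h - \chi(F,F) - \chi(G,G) \\
	\le -\chi(A,A) - \chi(I,I) - \chi(C,C) - \chi(I,A) - \chi(C,I).
\end{multline*}
Expanding the left side, we get
\begin{equation}\label{eqn:hbound}
	h \le \chi(A,I) + \chi(I,I) + \chi(I,C) = \chi(F,G) - \chi(A,C) = -\chi(A,C).
\end{equation}

The stack of sequences $0 \to A \to F \to I \to 0$ has dimension $-\chi(F,F) + \chi(A,I)$. It maps representably and dominantly to the stack of all $F$, so $\chi(A,I) \ge 0$. Let $B$ be the saturation of $I$ in $G$. The same argument gives $\chi(B, G/B) \ge 0$. Since $A$ is locally free, $\chi(A,T) \ge 0$ for every torsion sheaf $T$. Thus $\chi(A,B) \ge 0$ and $\chi(A,C) \ge \chi(A, G/B)$. The last number is zero if $A$ or $G/B$ vanishes, and is nonnegative by \eqref{eqn:triangle} otherwise. This contradicts \eqref{eqn:hbound} and proves the claim.

Choose $F$ and $G$ with $\Hom(F,G) = 0$. Twisting both by a line bundle of degree zero, we may assume that $\det G \cong L$. Now keep $F$ fixed and let $G$ vary in the product of the flag bundles of the $\cE_{p_i}$ over $\cM_L$. The line bundle $\det R\Hom(F,G)^{-1}$ has a canonical section, which is nonzero at the chosen point.

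Let $Q_{i,s}$ be the graded piece of $\cE_{p_i}$ of weight $\beta_s$, so that $Q_{i,1}$ is a quotient of $\cE_{p_i}$. The quotient of the sheaf of all homomorphisms by the sheaf of parabolic ones has a filtration in which $Q_{i,s}$ occurs $\lambda^i_s$ times. By \eqref{eqn:twist}, our line bundle is therefore $\cD^\ell \otimes \bigotimes_{i,s} Q_{i,s}^{\lambda^i_s}$. Its direct image on $\cM_L$ is $\cV \otimes \cD^\ell$ by the Borel--Weil theorem.
\end{proof}

\subsection{Borel--Weil--Bott for curves}

Let $\ell \ge 0$ and $\rho = (r-1, \dots, 0)$. If $\mu$ is not $\ell$-singular, its \emph{length} is
\[
	\mathrm{len}_\ell(\mu) = \sum_{s<t}\left\lfloor \frac{\mu_s - \mu_t + t - s}{\ell + r} \right\rfloor.
\]
This is zero exactly when $w(\mu) \le \ell$. The \emph{ground form} of $\mu$ is the unique dominant weight $\bar\mu$ such that $w(\bar\mu) \le \ell$ and $\bar\mu + \rho$ is obtained from $\mu + \rho$ by permutations and translations by $(\ell+r)$ times roots. Note that $|\bar\mu| = |\mu|$. Put $\bar\cV = \bigotimes_i S_{\bar\lambda^i}\cE_{p_i}$.

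\begin{theorem}[{\cite{Tel98}}]\label{thm:Teleman}
If some $\lambda^i$ is $\ell$-singular, then $\rH^*(\cM_{\cO}, \cV \otimes \cD^\ell) = 0$. Otherwise this cohomology is concentrated in degree $\sum_i \mathrm{len}_\ell(\lambda^i)$, where it is isomorphic to $\rH^0(\cM_{\cO}, \bar\cV \otimes \cD^\ell)$.
\end{theorem}

\begin{corollary}\label{cor:stack}
Theorem \ref{thm:Teleman} holds on $\cM_L$ for every $L$. If $\ell \ge 0$ is admissible and no $\lambda^i$ is $\ell$-singular, then the cohomology in degree $\sum_i \mathrm{len}_\ell(\lambda^i)$ is nonzero.
\end{corollary}

\begin{proof}
If $r$ divides $d$, then $\cM_L \cong \cM_{\cO}$. Otherwise apply \eqref{eqn:Hecke} to $\cV$ and to $\bar\cV$ with $e \equiv -d \pmod r$. We have $R\pi_*(\det Q)^\ell = S_{(\ell^e)}\cE_x$. The weight $(\ell^e)$ is not $\ell$-singular, has length zero, and is its own ground form. This gives the first assertion. The second follows from Proposition \ref{prop:nonvanishing} applied to $\bar\cV$.
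\end{proof}

\section{Quantization}\label{sec:quantization}

From now on $(r,d) = 1$ and $\cM = \cM_L$.

\subsection{Local cohomology along the unstable strata}

Let $\ell$ be admissible and $W = \cV \otimes \cD^\ell$. Write $\rH^*_u(W)$ for cohomology with support in the unstable locus. There is an exact sequence
\begin{equation}\label{eqn:les}
	\cdots \to \rH^{i-1}(\rM, V_\ell) \to \rH^i_u(W) \to \rH^i(\cM, W) \to \rH^i(\rM, V_\ell) \to \cdots.
\end{equation}

Let $S$ be an unstable Harder--Narasimhan stratum, with codimension $c$ and normal bundle $N$. Let $Z \to S$ be the stack of graded bundles $G_1 \oplus \dots \oplus G_m$ of this type, with slopes in decreasing order. Then $N|_Z = \bigoplus_{i<j}\Ext^1(G_i, G_j)$. Let $\gamma$ be a one-parameter subgroup of determinant one acting on the $G_i$ by scalars with strictly decreasing weights. We use two standard facts \cite[Section 2]{Tel00}, \cite[Section 1]{TW09}.
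\begin{enumerate}
\item[(Q1)] The local cohomology $\RG_S(W)$, taken in an open substack in which $S$ is closed, has an exhaustive increasing filtration with graded pieces $\RG(S, W \otimes \det N \otimes \Sym^j N)[-c]$, $j \ge 0$.
\item[(Q2)] If $U$ is a vector bundle on $S$ and all $\gamma$-weights of $U|_Z$ are nonpositive, then $\RG(S, U)$ is the cohomology on $Z$ of the weight zero part of $U|_Z$.
\end{enumerate}
A stratum of codimension $c$ contributes only in degrees at least $c$. So only finitely many strata affect a given group $\rH^i_u(W)$.

\subsection{Computation of weights}

Let $A(S)$ be the set of ranks of the nonzero proper terms of the Harder--Narasimhan filtration. If the term of rank $a$ has degree $d_a$, put $\delta_a = rd_a - ad > 0$. Define
\[
	\varepsilon(S, \ell) = \sum_{a \in A(S)}\big(h_a(\lambda) - ra(r-a)(g-1) - (\ell + r)\delta_a\big).
\]

\begin{proposition}\label{prop:weights}
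If $\varepsilon(S,\ell) < 0$, then $\RG_S(W) = 0$. If $\varepsilon(S,\ell) = 0$, then
\[
	\RG_S(W) \cong \RG(Z, \cV^{\mathrm{top}} \otimes \cD^\ell \otimes \det N)[-c],
\]
where $\cV^{\mathrm{top}}$ is the summand of $\cV|_Z$ of highest weight.
\end{proposition}

\begin{proof}
For $a \in A(S)$, let $\gamma_a$ act with weight $r-a$ on the term of rank $a$ and with weight $-a$ on its complement. Take $\gamma = \sum_a \gamma_a$. The highest $\gamma_a$-weight of $\cV$ is $h_a(\lambda)$, and the weight of $\cD$ is $-\delta_a$.

On $N$, the group $\gamma_a$ has weights $0$ and $-r$. We have $\Hom(G_i, G_j) = 0$ for $i<j$, so by Riemann--Roch the part of weight $-r$ has rank $a(r-a)(g-1) + \delta_a$. Thus the highest $\gamma$-weight of $W \otimes \det N$ is $\varepsilon(S,\ell)$. All $\gamma$-weights of $N$ are negative. Both assertions now follow from (Q1) and (Q2).
\end{proof}

The proof also shows that $c \ge a(r-a)(g-1) + \delta_a \ge 2$.

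\section{The ACM criterion}\label{sec:criterion}

\subsection{Cohomology on the moduli space}

\begin{lemma}\label{lem:extreme}
For arbitrary partitions, $\rH^0(\rM, V_\ell) = 0$ if $\ell < 0$, and $\rH^n(\rM, V_\ell) = 0$ if $\ell > -2r$. Consequently, $V$ is ACM if and only if all bundles $V_\ell$ and $(V^*)_\ell$ with $\ell \ge -r$ have no cohomology in positive degrees.
\end{lemma}

\begin{proof}
The unstable locus has codimension at least two. So Lemma \ref{lem:negative} gives $\rH^0(\rM, V_\ell) = 0$ for $-r \le \ell < 0$. Proposition \ref{prop:nonvanishing}, with no points and level $r$, provides a nonzero section of $\Theta$. Multiplying by it extends the vanishing to all $\ell < 0$. The other assertions follow from \eqref{eqn:Serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\ell \ge -r$ be admissible. By \eqref{eqn:window}, $\varepsilon(S,\ell) < 0$ for every unstable stratum. Proposition \ref{prop:weights} and \eqref{eqn:les} give
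\[
	\rH^*(\rM, V_\ell) \cong \rH^*(\cM, \cV \otimes \cD^\ell).
\]
For $\ell < 0$ this vanishes by Lemma \ref{lem:negative}. For $\ell \ge 0$, Corollary \ref{cor:stack} shows that there is cohomology in a positive degree exactly when no $\lambda^i$ is $\ell$-singular and some $w(\lambda^i)$ exceeds $\ell$.

Condition \eqref{eqn:window} is invariant under dualizing. So the same statements hold for $V^*$, whose admissible levels satisfy $\ell d \equiv -|\lambda|$. Now apply Lemma \ref{lem:extreme}.
\end{proof}

Any $\mu$ with $w(\mu) \ge 1$ is $(w(\mu)-1)$-singular, as one sees by taking $(s,t) = (1,r)$. This gives many examples.

\begin{corollary}\label{cor:examples}
Assume \eqref{eqn:window}. If every integer between $1$ and $\max_i w(\lambda^i)$ occurs among the $w(\lambda^i)$, then $V$ is ACM. In particular, $\bigotimes_{i=1}^k \wedge^{a_i}E_{p_i}$ is ACM whenever $k < r(g-1)$.
\end{corollary}

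\subsection{Large weights}

\begin{proposition}\label{prop:finite}
Let $e \ge 1$ be such that $\Theta^e$ is globally generated. If $V$ is ACM, then $\sum_i w(\lambda^i) < (ne+1)r$.
\end{proposition}

\begin{proof}
Choose an admissible $\ell$ with $ner \le \ell < (ne+1)r$. By Lemma \ref{lem:extreme}, $V_\ell$ is $0$-regular with respect to $\Theta^e$. Hence it is globally generated \cite[Theorem 1.8.5]{Laz04}.

Write $(r,d) = (r_1, d_1) + (r_2, d_2)$ with $r_1, r_2 > 0$ and $r_1d_2 - r_2d_1 = 1$. Choose stable bundles $G_1, G_2$ of these types with $\det G_1 \otimes \det G_2 \cong L$. Every nonsplit extension of $G_2$ by $G_1$ is stable \cite{Ram73}, and $\dim \Ext^1(G_2, G_1) \ge 2$. A degree $r$ cover of a line in the projectivized extension space gives a family
\[
	0 \to G_1 \boxtimes \cO(r_2) \to \cE \to G_2 \boxtimes \cO(-r_1) \to 0
\]
on $X \times \PP^1$, and so a map from $\PP^1$ to the stable locus of $\cM$. On this curve $\cD$ has degree one and $\cE_p \cong \cO(r_2)^{\oplus r_1} \oplus \cO(-r_1)^{\oplus r_2}$. Thus $\cV \otimes \cD^\ell$ has a line bundle summand of degree $\ell - h_{r_2}(\lambda)$. Global generation gives $\sum_i w(\lambda^i) \le h_{r_2}(\lambda) \le \ell$.
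\end{proof}

\begin{proposition}\label{prop:sharp}
Let $r, g \ge 3$, and let $\delta \in \{1, \dots, r-1\}$ be the residue of $-d$ modulo $r$. If $k = r(g-1) + 2\delta$, then $\bigotimes_{i=1}^k E_{p_i}$ is not ACM.
\end{proposition}

\begin{proof}
The level $\ell = r-2$ is admissible, and $h_a(\lambda) = k(r-a)$. Since $k < 2r(g-1)$, every summand of $\varepsilon(S,\ell)$ with $a \ge 2$ is negative. The summand with $a = 1$ is $2(r-1)(\delta - \delta_1)$, and $\delta_1 \ge \delta$. So only the stratum with $A(S) = \{1\}$ and $\delta_1 = \delta$ contributes. Its codimension is $c = (r-1)(g-1) + \delta$, and $\rH^c_u(W) = \rH^0(Z, \cN)$ for the weight zero line bundle $\cN$ of Proposition \ref{prop:weights}.

The stack $Z$ parametrizes sums $A \oplus G$ with $A$ a line bundle. Let $\mathcal{G}$ be the direct image of $\cN$ on the Picard variety containing $A$. Fix $A_0$, and let $Z_0$ be the stack of semistable bundles $G_0$ of rank $r-1$ and determinant $L \otimes A_0^{-1}$. Pull back along the isogeny $B \mapsto A_0 \otimes B^{1-r}$ from $\Jac(X)$. Up to scalar automorphisms, which act trivially on $\cN$, this turns $Z$ into $Z_0 \times \Jac(X)$, with $G = G_0 \otimes B$.

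Since $\det N = \det \RG(A^{-1} \otimes G)^{-1}$, the line bundle $\cN$ becomes $\cD_0^{\ell+1} \boxtimes \mathcal{B}$. Here $\cD_0$ is the determinant line bundle of $Z_0$. The class of $\mathcal{B}$ is $r(r-1)(\ell+r)$ times the principal polarization. As $\ell + 1 = r-1$, Proposition \ref{prop:nonvanishing} in rank $r-1$ gives $\rH^0(Z_0, \cD_0^{\ell+1}) \ne 0$. The pullback of $\mathcal{G}$ is therefore a nonzero sum of ample line bundles. Hence $\mathcal{G}$ has positive Euler characteristic and no higher cohomology, and $\rH^c_u(W) \ne 0$.

Finally, $\rH^c(\cM, W) = 0$ by Corollary \ref{cor:stack}, because $\ell \ge 1$. So $\rH^{c-1}(\rM, V_\ell) \ne 0$ by \eqref{eqn:les}, and Lemma \ref{lem:extreme} applies.
\end{proof}

\section{Rank two}\label{sec:ranktwo}

Let $r = 2$, and keep the notation of Theorem \ref{thm:ranktwo}. Put $m = \deg D$ and $\kappa = \ell + 2$. Then $\cV$ is self-dual, and $\ell$ is admissible when $\kappa \equiv m \pmod 2$. For $\ell \ge 0$, the weight $(m_i)$ is $\ell$-singular when $\kappa$ divides $m_i + 1$. Otherwise it has length $\lfloor m_i/\kappa \rfloor$.

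\subsection{Contribution of a stratum}

There is one unstable stratum $S_\delta$ for each odd $\delta \ge 1$. It has codimension $g - 1 + \delta$, and
\begin{equation}\label{eqn:epsilon}
	\varepsilon(S_\delta, \ell) = m - (2g-2) - \kappa\delta.
\end{equation}
The corresponding stack $Z$ parametrizes sums $A \oplus (L \otimes A^{-1})$ with $2\deg A = d + \delta$. It is a $\CC^*$-gerbe over a Picard variety $P_\delta \cong \Jac(X)$. Let $\cA$ be the universal line bundle on $X \times Z$, and let $\langle\,,\rangle$ be the Deligne pairing \cite{Del87}. Then $\cV^{\mathrm{top}} = \bigotimes_i \cA_{p_i}^{m_i} = \langle \cA, D \rangle$.

\begin{lemma}\label{lem:linebundle}
If $\varepsilon(S_\delta, \ell) = 0$, then $\RG_{S_\delta}(W) \cong \RG(P_\delta, \cN)[1-g-\delta]$, where $\cN$ is the descent of $\cD^\kappa \otimes \langle \cA, D - K \rangle$. The numerical class of $\cN$ is $2\kappa$ times the principal polarization. If $\kappa = 0$, then $\cN$ is trivial exactly when $D$ is canonical.
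\end{lemma}

\begin{proof}
Write $q = \det \RG(X, -)$. We have $q(\cA \otimes \cA') \cong q(\cA)\,q(\cA')\langle \cA, \cA' \rangle$ for any two families of line bundles. This and Serre duality give
\[
	\langle \cA, \cA \rangle \cong q(\cA)\,q(\cA^{-1}), \qquad q(\cA^{-1}) \cong q(\cA)\langle \cA, K \rangle.
\]
On $Z$ we therefore have
\begin{align*}
	\cD^{-1} &\cong q(\cA)\,q(\cA^{-1})\langle \cA, L \rangle^{-1},\\
	(\det N)^{-1} &= q(L \otimes \cA^{-2}) \cong q(\cA)\,q(\cA^{-1})^3\langle \cA, L \rangle^{-2} \cong \cD^{-2}\langle \cA, K \rangle.
\end{align*}
Proposition \ref{prop:weights} now gives the formula for $\cN$. After normalizing $\cA$ at a point, $q(\cA)^{-1}$ and $q(\cA^{-1})^{-1}$ both represent the principal polarization, while pairings with fixed divisors are numerically trivial. This determines the class of $\cN$. If $\kappa = 0$, then $\deg(D-K) = 0$, and $\cN$ corresponds to $\cO_X(D-K)$ under the autoduality of the Jacobian.
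\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Condition (3) is the condition of Theorem \ref{thm:criterion} for $r = 2$, since the remaining value $\kappa = \max_i m_i + 1$ imposes nothing. If $m < 2g-2$, the result is therefore Theorem \ref{thm:criterion}.

Suppose that $m = 2g-2$. For $\ell \ge 0$, the number \eqref{eqn:epsilon} is negative. As in the proof of Theorem \ref{thm:criterion}, the bundles $V_\ell$ with $\ell \ge 0$ all have vanishing higher cohomology if and only if (3) holds. By Lemma \ref{lem:extreme}, it remains to consider $\ell = -2$. There $\rH^*(\cM, W) = 0$ by Lemma \ref{lem:negative}, and Lemma \ref{lem:linebundle} applies to every stratum.

If $D$ is not canonical, each $\cN$ is numerically trivial but not trivial, and so has no cohomology. Hence $\rH^*(\rM, V_{-2}) = 0$. If $D$ is canonical, each $\cN$ is trivial. The strata with $\delta \ge 3$ have codimension at least $g+2$, so they do not affect $\rH^g_u(W)$. Thus
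\[
	\rH^{g-1}(\rM, V_{-2}) \cong \rH^g_u(W) \cong \rH^0(P_1, \cO) = \CC,
\]
and $V$ is not ACM.

Finally, suppose that $m > 2g-2$, and take $\kappa = m - 2g + 2 \ge 1$. By \eqref{eqn:epsilon}, only $S_1$ contributes, and Lemma \ref{lem:linebundle} gives $\dim \rH^g_u(W) = (2\kappa)^g$. We claim that $\dim \rH^g(\cM, W) \le 1$. For $\kappa = 1$ the group vanishes by Lemma \ref{lem:negative}. For $\kappa = 2$ all ground forms are trivial, so the group is zero or $\rH^0(\cM, \cO) = \CC$. For $\kappa \ge 3$, cohomology can occur only in degree
\[
	\sum_i \left\lfloor \frac{m_i}{\kappa} \right\rfloor \le 1 + \frac{2g-2}{\kappa} < g.
\]
This proves the claim. Now \eqref{eqn:les} gives $\rH^{g-1}(\rM, V_{\kappa-2}) \ne 0$, so $V$ is not ACM.
\end{proof}

\section{Wild representation type}\label{sec:wild}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $\tau : X \times \rM \to X$ be the projection, and put $U_j = \tau_*(E \otimes \Theta^j)$. These are vector bundles on $X$, and they vanish for $j \ll 0$. If $\Theta^e$ is very ample, then $U_j \otimes \rH^0(\rM, \Theta^e) \to U_{j+e}$ is surjective for $j \gg 0$. So every $U_j$ is a quotient of a direct sum of bundles taken from a finite list. Hence there is a constant $\mu_1$ such that $\mu_{\min}(U_j) \ge \mu_1$ whenever $U_j \ne 0$. Set
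\[
	\mu_0 = 2g - 2 - \min(\mu_1, d/r).
\]

Suppose that $\mu_{\min}(F) > \mu_0$. If $U$ is one of the $U_j$, or a stable bundle of slope $d/r$, then comparison of slopes gives
\[
	\rH^1(X, F \otimes U)^* = \Hom(F, U^* \otimes \omega_X) = 0.
\]
The second case shows that $\Phi(F)$ is a vector bundle. Each $E_p$ is ACM by Corollary \ref{cor:examples}, so $R^i\tau_*(E \otimes \Theta^j) = 0$ for $0 < i < n$. By the Leray spectral sequence,
\[
	\rH^i(\rM, \Phi(F) \otimes \Theta^j) \cong \rH^i(X, F \otimes U_j) \quad \text{for } i < n.
\]
The right side vanishes for $i > 0$. Thus $\Phi(F)$ is ACM.

Given $s \ge 1$, choose $t$ coprime to $s$ with $t/s > \mu_0$. Stable bundles of rank $s$ and degree $t$ on $X$ have a fine moduli space, which is smooth and projective of dimension $s^2(g-1)+1$. Applying $\Phi$ to its universal bundle gives a family of ACM bundles on $\rM$. They are simple and pairwise nonisomorphic because $\Phi$ is fully faithful.
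\end{proof}

\end{document}
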